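\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the uniqueness threshold for positive normalized
solutions of the double-power nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $1<q<p$. Luo proved that the positive solutions of
\[
 -\Delta u+\lambda u=u^q-u^p\quad\text{in }\R^3
\]
are determined up to translations by their $L^2$ mass exactly when
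$q\le7/3$, and that the mass $M(\lambda)$ then has positive derivative.
We give a short proof of this theorem. We show that
\[
 \lambda M'(\lambda)>\Big(\frac2{q-1}-\frac n2\Big)M(\lambda)
\]
in every dimension $n\ge2$ and for every Sobolev-subcritical $q$.
One argument covers all $p>q$. It rests on Green's formula and
Chebyshev's integral inequality, and needs neither estimates for the
linearized quadratic form nor oscillation theory.
\end{abstract}

\section{Introduction}
Let $1<q<p$ and $a>0$. A normalized solution of mass $a$ is a pair
$(\lambda,u)$, with $\lambda\in\R$ and $u\in H^1(\R^3)\cap L^{p+1}(\R^3)$,
such that
\begin{equation}\label{eq:main}
 -\Delta u+\lambda u=u^q-u^p\quad\text{in }\mathcal D'(\R^3),\qquad
 u>0\ \text{a.e.},\qquad \int_{\R^3}u^2\dd x=a .
\end{equation}
Such pairs describe the standing waves $e^{i\lambda t}u(x)$ of a
Schr\"odinger equation whose lower power is focusing and whose higher
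power is defocusing. Solutions that differ by a translation are
identified. The main theorem of Luo \cite[Theorem~2.1]{Luo} says that no
mass carries two solutions if and only if $q\le7/3$. We restate it in full
as Theorem~\ref{thm:main} and give a simpler proof. The further results
of \cite{Luo}, on $q$ slightly above $7/3$ and on $p<q$, are not treated here.

\subsection{The mass curve}
Our argument does not depend on the dimension, so we recall the
fixed-frequency theory for $n\ge2$. For $\lambda>0$, consider classical
solutions of
\begin{equation}\label{eq:fixed}
 -\Delta u+\lambda u=u^q-u^p\quad\text{in }\R^n,\qquad u>0,\qquad
 \lim_{|x|\to\infty}u(x)=0 .
\end{equation}
Existence goes back to \cite{BL,BGK}, symmetry to \cite{GNN}, and
uniqueness to \cite{ST}. We use the following statement from Lewin and
Rota Nodari \cite[Section~3, Theorems~2--4, (3.7) and Lemma~7.1]{LRN}.
It is also the starting point of \cite{Luo}. Apart from textbook elliptic
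theory, it is the only result that we quote.

\begin{proposition}[\cite{LRN}]\label{prop:known}
Let $n\ge2$, $1<q<p$ and
$\lambda_*=\max_{s>0}\big(\frac{2s^{q-1}}{q+1}-\frac{2s^{p-1}}{p+1}\big)$.
\begin{enumerate}
\item For $\lambda>0$, problem \eqref{eq:fixed} is solvable if and only
if $\lambda<\lambda_*$. Its solutions are then the translates of one
smooth radial function $u_\lambda$. One has $u_\lambda'(r)<0$ for $r>0$,
and $u_\lambda$ and $u_\lambda'$ decay exponentially.
\item The operator $L=-\Delta+\lambda-qu_\lambda^{q-1}+pu_\lambda^{p-1}$
is invertible from $H^2_{\rm rad}$ onto $L^2_{\rm rad}$. The mass
$M(\lambda)=\int_{\R^n}u_\lambda^2\dd x$ is $C^1$ on $(0,\lambda_*)$, and
\[
 M'(\lambda)=2\int_{\R^n}u_\lambda w\dd x,\qquad
 \text{where } w=-L^{-1}u_\lambda .
\]
\item $M(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$. For $n=3$, the
limit $M(0+)$ equals $0$ if $q<7/3$, $m_Q$ if $q=7/3$, and $\infty$ if
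$q>7/3$. Here $m_Q=\int_{\R^3}Q^2\dd x$, and $Q$ is the positive radial
decaying solution of $-\Delta Q+Q=Q^{7/3}$.
\end{enumerate}
\end{proposition}

\subsection{Earlier proofs and the present argument}
The difficulty lies in the sign of $M'$ between the endpoints. Lewin and
Rota Nodari conjectured that $M'>0$ when $q\le1+4/n$
\cite[Conjecture~2]{LRN}. We know of two methods that prove this.

Luo \cite{Luo} settled $n=3$ by showing that $\langle Lh,h\rangle>0$ for
every nonzero radial $h$ orthogonal to $u_\lambda$. Hajaiej \cite{Haj}
extended this method to all $n\ge2$ and to mixtures of powers.

Ricaud \cite{Ric} found a different proof for all $n\ge2$, and it is the
closest to ours. Following the choice of test functions in
\cite[Section~4.4]{LRN}, he studies
\[
 V=\lambda w-\tfrac12x\cdot\nabla u_\lambda-\tfrac n4u_\lambda .
\]
He shows that $V$ changes sign once if $M'(\lambda)=0$. For larger $p$,
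a dilation test then gives a contradiction. For smaller $p$, he proves
that $V/u_\lambda$ increases beyond its zero and pairs its derivative with
the radial Pohozaev function. The idea of playing such a monotone quotient
against the Pohozaev function is thus due to Ricaud.

Two changes make the proof short. First, we aim at a stronger inequality,
which amounts to subtracting a constant from $V/u_\lambda$. The equation
for the new quotient $\zeta$ has a single power as its source, and the
dilation preserving the $L^{p+1}$ norm annihilates this source. The result
is one orthogonality relation, \eqref{eq:orth}, that works for all $p>q$.
Second, we obtain the monotonicity of $\zeta$ from Green's formula on a
supposed interval of decrease. No solution of $Lv=0$ has to be studied.
Table~\ref{tab:proofs} lists the steps that become unnecessary.

\begin{table}[ht]
\centering\small
\caption{Steps of the earlier proofs that are not needed here.}\label{tab:proofs}
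\smallskip
\begin{tabular}{@{}L{.14\linewidth}L{.49\linewidth}L{.29\linewidth}@{}}
\toprule
Proof & Auxiliary analysis & Dependence on $p$\\\midrule
\cite{Luo}, \cite{Haj}
& A formula for $\langle Lh,h\rangle$ in terms of a radial primitive and
its first two derivatives, pointwise bounds for the coefficients, and a
density argument.
& A further weighted inequality for $p<1+4/n$.\\[3pt]
\cite{Ric}
& The zero count and growth of the regular solution of $Lv=0$, signs of
its moments, limits of Wronskians and of $V/u_\lambda$ at infinity, and a
lower bound for $u_\lambda(0)$.
& Two arguments, according to the sign of $np+(n-2)q-2(n+1)$.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Regularity and the sign of the frequency}
The following standard argument, also used in \cite{Luo}, places every
normalized solution on the branch of Proposition~\ref{prop:known}.

\begin{lemma}\label{lem:reduction}
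If $(\lambda,u)$ solves \eqref{eq:main}, then $\lambda>0$ and $u$ is a
classical solution of \eqref{eq:fixed} with $n=3$.
\end{lemma}
\begin{proof}
Take $B>0$ such that $s^q-s^p-\lambda s\le0$ for $s\ge B$. By density,
$(u-B)_+\in H^1\cap L^{p+1}$ is an admissible test function. It gives
$\int|\nabla(u-B)_+|^2\le0$, and so $u\le B$. Hence
$\Delta u\in L^2\cap L^\infty$. Thus $u$ belongs to $H^2(\R^3)$ and tends
to zero at infinity. It is $C^2$ by elliptic regularity and everywhere
positive by the strong maximum principle.

Outside some ball we have $u<1$. If $\lambda\le0$, then $u$ is
superharmonic there, and the maximum principle gives $u\ge c/|x|$ there
for some $c>0$. This is incompatible with $u\in L^2(\R^3)$.
\end{proof}

\section{\texorpdfstring{The threshold $q=7/3$ and a lower bound for the slope}{The threshold q = 7/3 and a lower bound for the slope}}
We can now state the theorem of \cite{Luo}.

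\begin{theorem}\label{thm:main}
Let $n=3$ and $1<q<p$. Problem \eqref{eq:main} has at most one solution
up to translations for each $a>0$ if and only if $q\le7/3$. More precisely:
\begin{enumerate}
\item For $q<7/3$, we have $M'>0$ on $(0,\lambda_*)$, and there is exactly
one solution for each $a>0$.
\item For $q=7/3$, we have $M'>0$ on $(0,\lambda_*)$. There is no solution
for $0<a\le m_Q$, and exactly one for each $a>m_Q$.
\item For $q>7/3$, the function $M$ attains its minimum $m$ on
$(0,\lambda_*)$, and there are at least two solutions for each $a>m$.
\end{enumerate}
\end{theorem}

We deduce it from the next estimate. Without the term $u^p$, the mass
would be a multiple of $\lambda^\kappa$, where
\[
 \kappa=\frac2{q-1}-\frac n2 .
\]
The defocusing term makes the logarithmic slope strictly larger.

\begin{proposition}\label{prop:slope}
Let $n\ge2$, $1<q<p$ and $(n-2)q<n+2$. Then
\[
 \lambda M'(\lambda)>\kappa M(\lambda)\qquad(0<\lambda<\lambda_*).
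\]
In particular, $M'>0$ on $(0,\lambda_*)$ when $q\le1+4/n$.
\end{proposition}

We shall write $\lambda M'-\kappa M$ as a weighted mean of a radial
function $\zeta$. This function is orthogonal to the sum of the Pohozaev
density and a positive multiple of $u_\lambda^{q-1}$. If its mean
vanished, two monotonicity lemmas would make this pairing negative.

\subsection{The linearized equation for quotients}
Fix $n,p,q,\lambda$ as in Proposition~\ref{prop:slope} and write
$u=u_\lambda$. For $s>0$ put
\[
 S(s)=s^{q-1}-s^{p-1},\qquad T(s)=s\,\frac{dS}{ds},\qquad
 G(s)=\frac{q-1}{q+1}s^{q-1}-\frac{p-1}{p+1}s^{p-1}.
\]
Thus $T(s)=(q-1)s^{q-1}-(p-1)s^{p-1}$. With
$\gamma=\frac{q-1}{q+1}-\frac{q-1}{p+1}>0$, we have
\begin{equation}\label{eq:algebra}
 s\,\frac{dG}{ds}=T-2G,\qquad T<(q+1)G,\qquad
 G=\frac{T}{p+1}+\gamma s^{q-1}.
\end{equation}
Let $s_0$ be the maximum point of $S$. Then $T>0$ on $(0,s_0)$ and $T<0$
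on $(s_0,\infty)$. Equation \eqref{eq:fixed} says that
$-\Delta u=(S(u)-\lambda)u$. Evaluating it at the maximum of $u$, and
testing it with $u$, we find respectively
\begin{equation}\label{eq:center}
 S(u(0))\ge\lambda,\qquad S(s_0)>\lambda .
\end{equation}
From now on $S,T,G$ without an argument are evaluated at $u(r)$, and a
prime on a radial function denotes $d/dr$.

Set $\rho=r^{n-1}u^2$ and $Y=-ru'/u$. Since $Lu=-Tu$, every smooth radial
$f$ satisfies
\begin{equation}\label{eq:A}
 \A f:=-\frac{L(uf)}u=\frac{(\rho f')'}{\rho}+Tf .
\end{equation}
The scaling identity $L(x\cdot\nabla u)=-2\Delta u$ and the equation
$Lw=-u$ give
\begin{equation}\label{eq:three}
 \A1=T,\qquad \A Y=2(S-\lambda),\qquad \A(w/u)=1 .
\end{equation}
We combine these three functions so that only the higher power remains:
\begin{equation}\label{eq:zeta}
 \zeta:=\frac{\lambda w}u+\frac Y2-\frac1{q-1},\qquad
 H:=\A\zeta=S-\frac T{q-1}=\frac{p-q}{q-1}\,u^{p-1}>0 .
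\end{equation}
Integration by parts shows that
\begin{equation}\label{eq:moment}
 \int_{\R^n}u^tY\dd x=\frac nt\int_{\R^n}u^t\dd x\qquad(t\ge2).
\end{equation}
Taking $t=2$, we obtain
\begin{equation}\label{eq:mean}
 \lambda M'(\lambda)-\kappa M(\lambda)=2\int_{\R^n}u^2\zeta\dd x
 =2\,|\mathbb S^{n-1}|\int_0^\infty\rho\zeta\dd r .
\end{equation}

For $f,g$ in the span of $1,Y,\zeta$, we shall use Green's formula in the form
\begin{equation}\label{eq:green}
 W:=\rho(gf'-fg'),\qquad W'=\rho\,(g\,\A f-f\,\A g),\qquad W(0)=W(\infty)=0 .
\end{equation}
Only the limit at infinity needs a comment. The functions $u$,
$x\cdot\nabla u$ and $w$ are smooth, and they lie in $L^2$ together with
their images under $L$. Hence $uf,ug\in H^2(\R^n)$. Since
$W=r^{n-1}\big(ug\,(uf)'-uf\,(ug)'\big)$, both $W$ and $W'$ are integrable
on $(0,\infty)$, and so $W(\infty)=0$. The choice $g=1$ shows that
$\rho f'$ vanishes at both ends.

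Finally, define the Pohozaev density
\[
 P=2(S-\lambda)-nG .
\]
Apply \eqref{eq:green} with $f=\zeta$ and $g=Y-\frac n{p+1}$. By
\eqref{eq:zeta} and \eqref{eq:moment} with $t=p+1$, we have
$\int_0^\infty\rho g\,\A\zeta\dd r=0$. By \eqref{eq:three} and
\eqref{eq:algebra}, we have $\A g=P+n\gamma u^{q-1}$. Therefore
\begin{equation}\label{eq:orth}
 \int_0^\infty\rho\,\big(P+n\gamma u^{q-1}\big)\,\zeta\dd r=0 .
\end{equation}

\subsection{The sign of the Pohozaev density}
The first lemma is a form of the known positivity of the radial Pohozaev
function; compare \cite[Lemma~3.3]{Haj} and \cite[Section~4]{Ric}.

\begin{lemma}\label{lem:P}
We have $\int_0^\infty\rho P\dd r=0$. There is $r_P>0$ such that $P>0$ on
$(0,r_P)$, $P(r_P)=0$, and $P$ decreases strictly on $[r_P,\infty)$.
Moreover, $Y'>0$ at every $r>0$ where $T>0$.
\end{lemma}
\begin{proof}
Formulas \eqref{eq:A}, \eqref{eq:three} and \eqref{eq:algebra} give
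\[
 (\rho Y')'=\rho\,\big(2(S-\lambda)-TY\big),\qquad
 (r\rho G)'=\rho\,(nG-TY).
\]
Hence $\Pi=\rho\,(Y'-rG)$ satisfies $\Pi'=\rho P$. As
$\Pi(0)=\Pi(\infty)=0$, the first assertion follows.

Let $r>0$. If $G\le0$ at $r$, then $T<0$ there by \eqref{eq:algebra}.
Thus $s_0<u(r)<u(0)$, and \eqref{eq:center} gives
$S(u(r))>S(u(0))\ge\lambda$. Hence $P(r)>0$. If $G>0$ at $r$, then
\eqref{eq:algebra} gives
\[
 \frac{u}{u'}\,P'=2nG-(n-2)T\ge\big(n+2-(n-2)q\big)G>0 ,
\]
and hence $P'(r)<0$. So $P'<0$ wherever $P\le0$. Together with
$\int_0^\infty\rho P\dd r=0$, this proves the second assertion.

It follows that $\Pi$ increases strictly from zero and then decreases
strictly to zero. Thus $\Pi>0$, that is, $Y'>rG$. By \eqref{eq:algebra},
$G>0$ wherever $T>0$.
\end{proof}

\subsection{Monotonicity of the quotient}
The second lemma compares $\zeta$ with $1$ and $Y$. These are the
comparison functions of the classical uniqueness proofs \cite{Kwong,McL}.
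We use Chebyshev's integral inequality in the following form. Let $\mu$
be a measure with positive density on an open interval $I$, and let $f$ be
continuous and strictly decreasing, with $\int_If\dd\mu=0$. Then $f$ has a
zero $r_*\in I$. Whenever $fg$ is integrable,
\begin{equation}\label{eq:cheb}
 \int_I fg\dd\mu=\int_I f\,\big(g-g(r_*)\big)\dd\mu\quad
 \begin{cases}
 <0&\text{if $g$ increases strictly},\\
 >0&\text{if $g$ decreases strictly}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:zeta}
We have $\zeta'\ge0$ at every $r>0$ where $\zeta>0$.
\end{lemma}
\begin{proof}
\noindent Step 1. We check that $H/T$ and $(S-\lambda)/T$ decrease strictly
with $r$ on the half-line where $T>0$.
The first claim holds because $T/H$ is a positive multiple of
$(q-1)u^{q-p}-(p-1)$. For the second, let $t\in\R$. As a function of
$\xi=s^{q-1}$, the quantity $S(s)-\lambda-tT(s)$ has the form
$\alpha\xi+\beta\xi^{(p-1)/(q-1)}-\lambda$, so it is convex or concave. It
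is negative at $s=0$, and positive at $s=s_0$ by \eqref{eq:center}. It
therefore has exactly one zero in between. Thus
$s\mapsto(S(s)-\lambda)/T(s)$ is injective on $(0,s_0)$. Being continuous
with limit $-\infty$ at $0$, it increases strictly with $s$. The claim
follows from $u'<0$.

\smallskip
\noindent Step 2. We show that an interval on which the lemma fails must
lie in this half-line.
Suppose that $\zeta>0$ and $\zeta'<0$ at some radius. Let $I=(r_1,r_2)$,
with $0\le r_1<r_2\le\infty$, be the component of $\{r>0:\zeta'(r)<0\}$
containing it. Then $\zeta(r_1)>0$, and $\rho\zeta'$ vanishes at both ends
of $I$. By \eqref{eq:A} and \eqref{eq:zeta},
\begin{equation}\label{eq:ode}
 (\rho\zeta')'=\rho\,(H-T\zeta).
\end{equation}
If $T\le0$ at $r_1$, then $H-T\zeta>0$ near $r_1$, and $\zeta'$ would be
positive just to the right of $r_1$. Hence $T>0$ at $r_1$, and so on all
of $[r_1,\infty)$.

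\smallskip
\noindent Step 3. We apply Green's formula on $I$.
Put $\mathrm d\mu=\rho T\dd r$ and $f=\zeta-c$, with the constant $c$
chosen so that $\int_If\dd\mu=0$. Integrating \eqref{eq:ode} over $I$ gives
\[
 \int_I\Big(\frac HT-c\Big)\dd\mu=\int_If\dd\mu=0 .
\]
Both $H/T-c$ and $f$ decrease strictly on $I$. Let $W=\rho\,(Yf'-fY')$.
Since $\A f=H-cT$, formula \eqref{eq:green} gives
\[
 W(r_2)-W(r_1)=\int_I\Big(\frac HT-c\Big)Y\dd\mu
   -2\int_I f\,\frac{S-\lambda}{T}\dd\mu .
\]
By \eqref{eq:cheb} and Lemma~\ref{lem:P}, the first integral is negative.
By \eqref{eq:cheb} and Step~1, the second is positive. Thus $W(r_2)<W(r_1)$.

On the other hand, $W$ vanishes at an endpoint equal to $0$ or $\infty$.
At any other endpoint of $I$ we have $W=-\rho fY'$ with $Y'>0$. Since $f$
passes from positive to negative values on $I$, we get
$W(r_1)\le0\le W(r_2)$. This is a contradiction.
\end{proof}

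\subsection{The slope bound and the solution counts}
It remains to insert the two lemmas into \eqref{eq:orth}.

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
Suppose that $\lambda M'(\lambda)=\kappa M(\lambda)$ for some
$\lambda\in(0,\lambda_*)$. Then $\int_0^\infty\rho\zeta\dd r=0$ by
\eqref{eq:mean}. Since $\A\zeta>0$, the function $\zeta$ is not identically
zero, so it takes both signs. By Lemma~\ref{lem:zeta}, it has a zero
$r_\zeta>0$ such that $\zeta\le0$ on $(0,r_\zeta]$, while $\zeta$ is
positive and nondecreasing on $(r_\zeta,\infty)$. As $u$ decreases strictly,
\begin{equation}\label{eq:first}
 \int_0^\infty\rho\,u^{q-1}\zeta\dd r
 =\int_0^\infty\rho\,\big(u^{q-1}-u(r_\zeta)^{q-1}\big)\zeta\dd r<0 .
\end{equation}

Let $R=\max\{r_P,r_\zeta\}$, so that $P(R)\zeta(R)=0$. On $(0,R)$ we have
$P\ge P(R)$ and $\zeta\le\zeta(R)$. On $(R,\infty)$ both inequalities are
reversed. Since $\rho P$ and $\rho\zeta$ have integral zero,
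\begin{equation}\label{eq:second}
 \int_0^\infty\rho P\zeta\dd r
 =\int_0^\infty\rho\,\big(P-P(R)\big)\big(\zeta-\zeta(R)\big)\dd r\le0 .
\end{equation}
Inequalities \eqref{eq:first} and \eqref{eq:second} contradict \eqref{eq:orth}.

Hence the continuous function
$(\lambda^{-\kappa}M)'=\lambda^{-\kappa-1}(\lambda M'-\kappa M)$ has no
zero on $(0,\lambda_*)$. It is positive, because
$\lambda^{-\kappa}M(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$.
For the last assertion, note that $q\le1+4/n$ implies both $(n-2)q<n+2$
and $\kappa\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:known}(1), the
solutions of \eqref{eq:main}, taken up to translations, correspond
bijectively to the roots of $M(\lambda)=a$ in $(0,\lambda_*)$.

If $q\le7/3$, Proposition~\ref{prop:slope} gives $M'>0$. By
Proposition~\ref{prop:known}(3), $M$ is then a bijection of
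$(0,\lambda_*)$ onto $(0,\infty)$ for $q<7/3$, and onto $(m_Q,\infty)$ for
$q=7/3$. This proves (1) and (2).

If $q>7/3$, then $M$ is continuous with $M(0+)=M(\lambda_*-)=\infty$. It
therefore takes its least value $m$ at some $\lambda_m\in(0,\lambda_*)$,
and it takes each value $a>m$ both in $(0,\lambda_m)$ and in
$(\lambda_m,\lambda_*)$. This proves (3). The equivalence follows from
the three parts.
\end{proof}

\end{document}
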